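\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\renewcommand{\O}{\mathcal O}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Fbar}{\overline{F}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}

\title{Frobenius Twists and $G$-Valued Deformation Rings when $\ell \neq p$}
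\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a smooth group scheme over a $p$-adic ring of integers whose generic fiber is reductive, possibly disconnected. We give a short proof that the $G$-valued lifting rings of an $\ell$-adic field, $\ell\neq p$, have generic fibers that are generically regular and equidimensional of dimension $\dim G$. We show directly that every lift becomes unobstructed after an arbitrarily small change to the image of Frobenius.
\end{abstract}

\maketitle

\section{Introduction}

To produce congruences between automorphic forms by deforming Galois representations, one needs to know the dimensions of the local deformation rings and to have enough regular points on them. This note gives a short route to both at the places away from $p$.

Fix primes $\ell\neq p$, a finite extension $K/\QQ_\ell$ with absolute Galois group $\Gamma_K$ and inertia group $I_K$, and a finite extension $E/\QQ_p$ with integers $\O$ and residue field $k$. Let $G$ be a smooth $\O$-group scheme with $G_E$ reductive, not necessarily connected, and write $\dim G$ for $\dim G_E$. A continuous homomorphism
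\[
\rhobar\colon\Gamma_K\to G(k)
\]
has a universal lifting ring $R^\square_{\rhobar}$. An inertial type $\tau\colon I_K\to G(E)$ singles out a quotient $(R^\square_{\rhobar}[\frac1p])^\tau$ whose spectrum is a union of irreducible components of $\Spec R^\square_{\rhobar}[\frac1p]$. We prove the following theorem of Booher--Patrikis \cite[Theorem 1]{bp} and Bellovin--Gee \cite{bg}.

\begin{thm}\label{main}
Let $Y$ be a closed subscheme of $\Spec R^\square_{\rhobar}[\frac1p]$ supported on a union of irreducible components, for instance $Y=\Spec (R^\square_{\rhobar}[\frac1p])^\tau$. Then $Y$ has a dense open subscheme that is regular, and every irreducible component of $Y$ has dimension $\dim G$.
\end{thm}

For $\GL_n$ the theorem is due to Gee \cite{gee}, who adapted Kisin's method for $\ell=p$ \cite{kisin}; a proof by unramified twisting is in \cite[\S1.3]{blggt}. Bellovin \cite{bellovin} brought associated cocharacters to bear on general groups when $\ell=p$. Both \cite{bp} and \cite{bg} show that unobstructed points are dense in a moduli space of Weil--Deligne representations, and then transfer this to the lifting ring. Later, Dat--Helm--Kurinczuk--Moss \cite{dhkm} and Zhu \cite{zhu} proved that the integral moduli spaces of Langlands parameters are reduced local complete intersections.

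The proofs for general $G$ that we know all bring Frobenius into good position with respect to an $\mathfrak{sl}_2$-triple through the monodromy operator $N$. In \cite{bp} this is done by Jordan decompositions and the construction of commuting cocharacters, with an induction when $N=0$ and two further cases when $N\neq0$. In \cite{bg} it is done using the structure theory of the centralizer of $N$ and its associated cocharacters.

Our observation is that this step can be omitted. Take \emph{any} triple through $N$ in the centralizer of the inertial type, with cocharacter $\lambda$, and let $q$ be the order of the residue field of $K$. Extracting one root in a commutative group moves Frobenius to $\theta\lambda(q^{-1/2})$, where $\theta$ has finite order and fixes $N$. The two factors need not commute, but this does not matter: $\theta$ preserves the filtration $\ker N\cap\operatorname{im}N^i$, and $\lambda$ acts by scalars on its graded pieces. So the eigenvalues of Frobenius on $\ker N$ can be read off, and they show that there is no obstruction. This argument, Proposition~\ref{weights}, has no cases. We also dispense with the moduli space and with Weil--Deligne representations in families, by moving Frobenius a $p$-adically small distance inside the lifting ring itself.

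Several ingredients are borrowed. Twisting Frobenius by the centralizer of inertia is common to \cite{bg,bp} and \cite[\S5]{dhkm}. The element $\Psi$ of \S\ref{sec:twist} appears in \cite{bp}, and the idea of aiming for $\lambda(q^{-1/2})$ times an element of finite order is from \cite{bg}. The filtration is the one induced on $\ker N$ by the monodromy filtration \cite[\S1.6]{deligne}, and the lower bound on dimensions is Mazur's \cite{mazur}.

\section{Monodromy and Deformation Theory}\label{sec:setup}

Put $d=\dim G$, $\g=\Lie G$ and $R=R^\square_{\rhobar}$. Let $\Ccal$ be the category of complete local noetherian $\O$-algebras with residue field $k$. Choose a geometric Frobenius $\phi$, so that $\Gamma_K=I_K\rtimes\phi^{\widehat\ZZ}$, and a continuous surjection $t_p\colon I_K\to\ZZ_p$. Throughout, $F$ is a finite extension of $E$, and representations and cochains are continuous. We recall two classical results.

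The first is Grothendieck's monodromy theorem \cite[(4.2.1)]{tate}. Given $\rho\colon\Gamma_K\to G(F)$, there are a nilpotent $N\in\g_F$ and a homomorphism $\tau_\rho\colon I_K\to G(F)$ with open kernel such that
\begin{equation}\label{monodromy}
\rho(\sigma)=\tau_\rho(\sigma)\exp(t_p(\sigma)N)\qquad(\sigma\in I_K).
\end{equation}
The finite group $\Delta=\tau_\rho(I_K)$ fixes $N$. The element $\Phi=\rho(\phi)$ normalizes $\Delta$, and $\Ad(\Phi)N=q^{-1}N$. (Apply the usual statement to a faithful representation of $G_E$. Then $N$ is a multiple of the logarithm of a unipotent element of $G(F)$, so it lies in $\g_F$.)

The second is Tate's local duality, with the Euler characteristic formula \cite[I.2.3, I.2.8]{milne}. Let $V$ be a finite-dimensional representation of $\Gamma_K$ over $k$ or, by passage to the limit, over $F$, and put $h^i(V)=\dim H^i(\Gamma_K,V)$. Then $h^2(V)=h^0(V^*(1))$ and $h^0(V)-h^1(V)+h^2(V)=0$. As the coboundaries have dimension $\dim V-h^0(V)$, it follows that
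\begin{equation}\label{cocycles}
\dim Z^1(\Gamma_K,V)=\dim V+h^2(V).
\end{equation}

\begin{defn}\label{def:unob}
We call $\rho\colon\Gamma_K\to G(F)$ \emph{unobstructed} if $h^2(\ad\rho)=0$. Since $\phi$ acts on $F(1)$ by $q^{-1}$, duality shows that this holds exactly when $q$ is not an eigenvalue of $\Phi$ on $(\g_F^*)^{I_K}$. The condition is insensitive to enlarging $F$.
\end{defn}

The next result is Mazur's \cite[\S1.6]{mazur}. We recall the argument to show that it needs only the smoothness of $G$.

\begin{prop}\label{presentation}
We have $R\cong S/J$, where $S=\O[[T_1,\dots,T_r]]$ and $J$ is generated by at most $r-d$ elements.
\end{prop}

\begin{proof}
Take $r$ minimal. Lifts of $\rhobar$ to $k[\epsilon]$ correspond to cocycles, so $r=d+h^2(\ad\rhobar)$ by \eqref{cocycles}. As $G$ is smooth, the obstruction to lifting the universal representation to $S/\m_SJ$ is a class in $H^2(\Gamma_K,\ad\rhobar)\otimes_k J/\m_SJ$. Suppose a non-zero linear form $u\colon J/\m_SJ\to k$ kills this class, and let $S_u$ be the quotient of $S/\m_SJ$ by $\ker u$. The universal representation then lifts to $S_u$, so $S_u\to R$ splits and $S_u\cong R\oplus k\epsilon$. This algebra needs $r+1$ topological generators, yet it is a quotient of $S$. So there is no such $u$, and $\dim_k J/\m_SJ\le h^2(\ad\rhobar)=r-d$. Now apply Nakayama's lemma.
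\end{proof}

Theorem~\ref{main} will be deduced from the following approximation statement.

\begin{thm}\label{approx}
Let $\Lambda\in\Ccal$ be an $\O$-order in $F$, let $\rho\colon\Gamma_K\to G(\Lambda)$ lift $\rhobar$, and let $n\geq1$. There is a lift $\rho'\colon\Gamma_K\to G(\Lambda)$ that is unobstructed over $F$ and satisfies $\rho'|_{I_K}=\rho|_{I_K}$ and $\rho'\equiv\rho\pmod{p^n}$.
\end{thm}

\section{Frobenius Twists of $G$-Valued Representations}\label{sec:twist}

Fix $\rho\colon\Gamma_K\to G(F)$, with $\Phi$, $N$ and $\Delta$ as in \S\ref{sec:setup}, and fix $q^{1/2}\in\Fbar$. Let $Z\subset G_F$ be the centralizer of $\rho(I_K)$. By \eqref{monodromy}, $Z$ consists of the elements that centralize $\Delta$ and fix $N$.

\begin{prop}\label{weights}
There is a $z\in Z^\circ(\Fbar)$ such that each eigenvalue of $z\Phi$ on the kernel of $N$ in $\g_{\Fbar}^*$ has the form $\zeta q^{-i/2}$, with $\zeta$ a root of unity and $i\geq0$. In particular, $q$ is not such an eigenvalue.
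\end{prop}

\begin{proof}
We work over $\Fbar$. In characteristic zero the centralizer of a finite subgroup of a reductive group has reductive identity component \cite[Theorem 2.1]{py}, and $N$ lies in $\g^\Delta=\Lie Z_G(\Delta)$. So the Jacobson--Morozov theorem \cite[VIII, \S11]{bourbaki} gives a homomorphism $\SL_2\to Z_G(\Delta)$ whose differential sends $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ to $N$ (the trivial one if $N=0$). Let $\lambda(t)$ be the image of $\operatorname{diag}(t,t^{-1})$, so that $\Ad(\lambda(t))N=t^2N$.

The element $\Psi=\Phi\lambda(q^{1/2})$ fixes $N$ and normalizes $\Delta$. The same is then true of the Zariski closure $D$ of $\Psi^{\ZZ}$. A connected group acts trivially on the finite set $\Delta$, so $D^\circ\subset Z^\circ$. Choose $m\geq1$ with $\Psi^m\in D^\circ$. The group $D$ is commutative, so $D^\circ$ is the product of a torus and a vector group, and hence is divisible. Choose $z\in D^\circ$ with $z^m=\Psi^{-m}$, and put $\theta=z\Psi$. Then
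\[
z\Phi=\theta\,\lambda(q^{-1/2}),\qquad \theta^m=1,\qquad \Ad(\theta)N=N.
\]

Now let $V=\g^*$, and filter $V_0=\ker (N|V)$ by the subspaces $V_i=V_0\cap N^iV$. These are stable under $\theta$ and $\lambda(t)$, and vanish for large $i$. In the irreducible representation of $\SL_2$ of highest weight $j$, the kernel of $N$ is the line of weight $j$, and this line lies in the image of $N^i$ exactly when $i\le j$. Decomposing $V$ into irreducibles, we see that $\lambda(t)$ acts on $V_i/V_{i+1}$ by the scalar $t^i$. Therefore $z\Phi$ acts on $V_i/V_{i+1}$ as $q^{-i/2}\theta$, which gives the first claim. The second holds because $q^{1+i/2}$ is not a root of unity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Apply the above to $\rho$ over $F$. The space $(\g_F^*)^{I_K}$ is stable under $Z$ and $\Phi$, and it is killed by $N$ because of \eqref{monodromy}. By Proposition~\ref{weights}, the regular function
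\[
\delta(z)=\det\big(z\Phi-q\mid(\g_F^*)^{I_K}\big)
\]
on $Z^\circ$ is non-zero. Since $Z^\circ$ is smooth and connected, the Taylor series of $\delta$ at $1$ is non-zero. Thus $\delta$ does not vanish identically on any $p$-adic neighborhood of $1$ in $Z^\circ(F)$.

The group $G_n=\ker(G(\Lambda)\to G(\Lambda/p^n))$ embeds in $G(F)$ as an open subgroup. Indeed, in affine coordinates centered on the identity section, it is the set of points with coordinates in $p^n\Lambda$. So there is a $z\in G_n\cap Z^\circ(F)$ with $\delta(z)\neq0$. This $z$ commutes with $\rho(I_K)$ already in $G(\Lambda)$, because $G_n$ is normal in $G(\Lambda)$ and injects into $G(F)$.

The element $z\Phi$ lies in the profinite group $G_n\cdot\rho(\Gamma_K)$, so we may define
\[
\rho'(\sigma\phi^a)=\rho(\sigma)(z\Phi)^a\qquad(\sigma\in I_K,\ a\in\widehat\ZZ).
\]
Conjugation by $(z\Phi)^a$ and by $\Phi^a$ agree on $\rho(I_K)$ for $a\in\ZZ$, and so by continuity for all $a$. Hence $\rho'$ is a continuous homomorphism. It agrees with $\rho$ on $I_K$ and modulo $p^n$, and it is unobstructed because $\delta(z)\neq0$.
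\end{proof}

\section{The Generic Fiber of the Lifting Ring}

Let $X=\Spec R[\frac1p]$. We use the following standard commutative algebra. The scheme $X$ is Jacobson, and the residue field $F$ of a closed point is finite over $E$ (see \cite[Lemma 2.6]{taylor}). Such a point thus gives a surjection $x\colon R\to\Lambda$ onto an $\O$-order in $F$, and a lift $\rho_x\colon\Gamma_K\to G(\Lambda)$. We call the point unobstructed if $\rho_x$ is. Also, a complete local noetherian ring is excellent \cite[Tag 07QW]{stacks}, so $R$ is catenary and the regular locus of $X$ is open.

\begin{lem}\label{regular}
If $x$ is an unobstructed closed point of $X$, then $\O_{X,x}$ is regular of dimension $d$.
\end{lem}

\begin{proof}
Let $\p=\ker x$, and write $R=S/J$ as in Proposition~\ref{presentation}. The preimage of $\p$ in $S$ has height $r$, since $\dim S=r+1$ and $\dim\Lambda=1$. Krull's height theorem gives $\dim\O_{X,x}\geq r-(r-d)=d$.

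As $F/E$ is separable, the tangent space at $x$ is $\Der_\O(R,F)$. These derivations factor through the finite $\O$-module $R/\p^2$, so this space is $\Der_\O(R,\Lambda)[\frac1p]$. Derivations $R\to\Lambda$ correspond to lifts of $\rho_x$ to $\Lambda[\epsilon]$, that is, to elements of $Z^1(\Gamma_K,\g_\Lambda)$. As $\Gamma_K$ is compact, the tangent space is therefore $Z^1(\Gamma_K,\g_F)$. By \eqref{cocycles} this has dimension $d$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that the unobstructed closed points are dense in $X$. Suppose $f\in R$ vanishes at all of them, and let $x\colon R\to\Lambda$ be any closed point. For each $n$, Theorem~\ref{approx} gives a map $x'\colon R\to\Lambda$ that is congruent to $x$ modulo $p^n$ and defines an unobstructed closed point. Then $x'(f)=0$, so $x(f)\in p^n\Lambda$. As $n$ is arbitrary, $x(f)=0$. Thus $f$ vanishes at every closed point, and hence on all of the Jacobson scheme $X$. This proves density, and by Lemma~\ref{regular} the regular locus $U$ of $X$ is a dense open subscheme.

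Next let $C=\Spec(R/\q)[\frac1p]$ be an irreducible component of $X$. By density it contains an unobstructed closed point $x$, with prime $\p\subset R$. The ring $\O_{X,x}$ is a domain of dimension $d$, so $\p/\q$ has height $d$ and $\dim C\geq d$. Since $R/\q$ is a catenary local domain, $\dim R/\q=d+\dim R/\p=d+1$. Inverting $p$ removes the maximal ideal, so $\dim C=d$.

Finally, the irreducible components of $Y$ are among those of $X$. The scheme $U$ is reduced and its irreducible components are disjoint, so $Y\cap U$ is an open and closed subscheme of $U$. It is therefore regular, and it contains every generic point of $Y$.
\end{proof}

\begin{remark}
The proof also shows that $X$ is reduced. By Proposition~\ref{presentation} and the dimension count, $X$ is a complete intersection in the regular scheme $\Spec S[\frac1p]$. So it has no embedded points, and it is generically reduced.
\end{remark}

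\begin{remark}
We also recover the density of the \emph{very smooth} points of \cite{bg}, those that remain unobstructed on every open subgroup of $\Gamma_K$. If the twist $\rho'$ above is not very smooth, then some non-zero vector of $\g_F^*(1)$ is killed by $N$ and fixed by a power of $\phi$. So $z\Phi$ has an eigenvalue $\zeta q$ on $\ker N$, where $\zeta$ is one of the finitely many roots of unity of degree at most $d$ over $F$. It is enough to replace $\delta$ by $\prod_\zeta\det(z\Phi-\zeta q\mid\ker N)$, which is non-zero by Proposition~\ref{weights}.
\end{remark}

\end{document}
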